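\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sz}{\boldsymbol{\sigma}_3}
\newcommand{\e}{\mathbf{e}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\adj}{\operatorname{adj}}
\numberwithin{equation}{section}

\title{Hankel determinants, bilinear relations, and combinatorial expansions for the general $q$-Painlev\'e III$_3$ tau function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gavrylenko proved that the Widom determinant of a $q$-Bessel jump matrix is the general tau function of the $q$-Painlev\'e equation $A_7^{(1)'}$, and that it equals a Fourier series of $5d$ Nekrasov functions. We give a short proof of this theorem. It rests on the observation that the finite block Toeplitz determinants of the jump are scalar Hankel determinants of a discrete measure. The Desnanot--Jacobi identity then gives the bilinear relations, and the Cauchy--Binet formula gives the Nekrasov series. The same argument proves absolute convergence of the series and covers all Chern--Simons levels from $-2$ to $2$.
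\end{abstract}

\tableofcontents

\section{Introduction}

In Sakai's classification of discrete Painlev\'e equations \cite{Sak}, the surface type $A_7^{(1)'}$ corresponds to a $q$-deformation of Painlev\'e III$_3$. We write it as
\begin{equation}\label{eq:P}
\g(qt)\,\g(t/q)=\frac{\g(t)^2+t}{\g(t)^2+1}.
\end{equation}
Following the discovery of the Kyiv formula for Painlev\'e VI \cite{GIL}, Bershtein and Shchechkin \cite{BS17} conjectured that the tau function of \eqref{eq:P} is a Fourier series of partition functions of the pure $5d$ $SU(2)$ gauge theory.

This conjecture has been proved in several ways. Matsuhira and Nagoya \cite{MN} degenerate the solution of $q$-Painlev\'e VI, which was built in \cite{JNS} from braiding relations for $q$-conformal blocks. The proofs in \cite{BS19,Shch} start from the Nakajima--Yoshioka blow-up relations, and so depend on the geometry of instanton moduli spaces.

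Gavrylenko \cite{G} proved a stronger statement by analytic means, extending the method of \cite{GL,CGL}. He attached to \eqref{eq:P} a Riemann--Hilbert problem on a circle with an explicit jump $J$. He then showed that the Widom determinant of $J$ expresses the generic solution, satisfies bilinear relations, and expands into Nekrasov functions \cite[Theorems 4.2, 4.3, 5.4]{G}. For the bilinear relations he computes finite rank perturbations of Toeplitz operators and follows the solution of the Riemann--Hilbert problem along the isomonodromic flow. The expansion is a separate computation with integrable kernels, Cauchy determinants, Frobenius coordinates and the character formula of \cite{NY}. Some of these techniques have since been adapted to $q$-Painlev\'e VI \cite{DR}.

In this paper we prove the same three statements, collected in Theorem~\ref{thm:main}, by working with finite matrices. We interleave the two components of the Laurent basis and find that the Toeplitz matrix of $J$ is a Gram matrix of polynomials, up to a diagonal factor. Its leading minors are therefore Hankel determinants. The step $t\mapsto qt$ shifts the moments by one, and the B\"acklund transformation changes the size of the minor by one. The bilinear relations are thus limits of the Desnanot--Jacobi identity. Moreover, each minor is exactly a partial sum of the Nekrasov series. In particular, the Kyiv formula is obtained without a Lax pair or a Riemann--Hilbert problem. The linear system of \eqref{eq:P} is used only to match a given solution with its parameters.

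Several ingredients are known. The closest precedent is due to Balogh \cite{Bal}, who expressed partial sums of $c=1$ conformal blocks through a matrix model on two shifted lattices; see also \cite{Sul}. Fourier transforms of Dotsenko--Fateev integrals were identified with Hankel determinants, and hence with Toda tau functions, in \cite{MM,MMZ}. Determinant identities are the usual tool for special solutions of discrete Painlev\'e equations \cite{KOS}. Expanding a Toeplitz determinant over partitions of bounded length goes back to Gessel \cite{Ges}. Our contribution is the Hankel form of the Toeplitz determinants of $J$ itself, which makes these tools apply to the general solution and to its Fredholm determinant.

The paper \cite{G} also studies the connection problem between $t$ and $1/t$. That is a separate result, and we do not treat it.

\subsubsection*{Structure of the paper}
Section~\ref{sec:setup} defines the tau function and states the theorem. Section~\ref{sec:finite} computes the finite determinants and proves the bilinear relations. Section~\ref{sec:Nek} rewrites their expansion in terms of Nekrasov functions. Section~\ref{sec:general} shows that the generic solution is obtained. This completes the proof of the main theorem. Section~\ref{sec:CS} extends it to the other Chern--Simons levels, and Section~\ref{sec:disc} mentions two open questions.

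\section{Jump matrix and tau function}\label{sec:setup}

This section introduces the jump \eqref{eq:J} and the tau function \eqref{eq:tau}, recalls the classical facts on Toeplitz operators that we use, and states Theorem~\ref{thm:main}.

\subsection{The $q$-Bessel matrix}

Let $0<|q|<1$. We fix $\log q$ and $\log t$, and put $\log(qt)=\log q+\log t$. We write $\sz=\operatorname{diag}(1,-1)$ and
\[
(z;q)_n=\prod_{i=0}^{n-1}(1-zq^i),\qquad (z;q,q)_\infty=\prod_{i,j\ge0}(1-zq^{i+j}),\qquad [y]=q^{y/2}-q^{-y/2}.
\]
The parameters of a solution are $s\in\mathbb C^*$ and $\sigma\in\mathbb C$ with $q^{2\sigma}\notin q^{\Z}$. A tilde denotes the B\"acklund transformation $(\sigma,s)\mapsto(\frac12-\sigma,s^{-1})$. We set
\[
u=q^\sigma,\qquad \lambda=st^\sigma,\qquad\text{so that}\quad \lambda\tilde\lambda=\sqrt t .
\]

For $|z|<1$ define
\begin{equation}
j_0(a,z)=\sum_{n\ge0}\frac{z^n}{(a;q)_n(q;q)_n},\qquad
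F(z)=\begin{pmatrix}
j_0(u^2,z)&\dfrac{j_0(qu^2,z)}{u-u^{-1}}\\[3mm]
\dfrac{z\,j_0(q^2u^{-2},z)}{qu^{-1}-u}&j_0(qu^{-2},z)
\end{pmatrix}.
\end{equation}
Comparison of coefficients gives
\[
j_0(a,z)-j_0(a,qz)=\frac{z\,j_0(qa,z)}{1-a},\qquad j_0(qa,z)-a\,j_0(qa,qz)=(1-a)j_0(a,z).
\]
For $a=u^2$ and $a=qu^{-2}$ these are the two rows of the system
\begin{equation}\label{eq:F}
u^{\sz}F(qz)=F(z)L_\infty(z),\qquad L_\infty(z)=\begin{pmatrix}u&1\\ z&u^{-1}\end{pmatrix}.
\end{equation}
Since $\det F(0)=1$, it follows that $\det F(z)=1/(z;q)_\infty$. The jump matrix is
\begin{equation}\label{eq:J}
J(t,z)=F(qt/z)^{\top}\lambda^{\sz}F(z),\qquad |qt|<|z|<1.
\end{equation}

\subsection{Widom determinant}

Let $\mathcal C$ be a circle centred at $0$ in this annulus. Let $\Pi_+$ project $L^2(\mathcal C,\mathbb C^2)$ onto the non-negative Laurent modes, and let $T(\varphi)=\Pi_+\varphi\,\Pi_+$ act on its image. For matrix functions $\varphi,\psi$ holomorphic near $\mathcal C$ we use two facts from \cite{W}.
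\begin{itemize}
\item[(T1)] The operator $T(\varphi)T(\psi)-T(\varphi\psi)$ is of trace class. It vanishes if $\psi$ is holomorphic inside $\mathcal C$, or if $\varphi$ is holomorphic outside $\mathcal C$, including $\infty$.
\item[(T2)] (Szeg\H{o}--Widom theorem.) If $\det\varphi$ has a continuous logarithm with zero mean on $\mathcal C$, then the determinant of the first $n\times n$ blocks of $T(\varphi)$ tends to $\det T(\varphi)T(\varphi^{-1})$ as $n\to\infty$.
\end{itemize}

\begin{definition}[\cite{G}]
For $0<|qt|<1$ the tau function is
\begin{equation}\label{eq:tau}
\tau(t)=\det T(J^{-1})T(J).
\end{equation}
\end{definition}

By (T1), $T(J)$ is the product of the invertible Toeplitz operators of the three factors in \eqref{eq:J}. It is therefore invertible, and the order of the operators in \eqref{eq:tau} does not matter. Since $1/\det J=(qt/z;q)_\infty(z;q)_\infty$, fact (T2) applies to $J$ and gives the limit $\tau$. In particular, $\tau$ does not depend on $\mathcal C$.

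\subsection{Statement of the theorem}

Let $\vec Y=(Y_+,Y_-)$ be a pair of Young diagrams, with row lengths $Y_{\alpha,i}$, column lengths $Y'_{\alpha,j}$, and $|\vec Y|$ boxes in total. For $\alpha,\beta=\pm1$ put
\[
E_{\alpha\beta}(i,j)=(\alpha-\beta)a+(Y_{\alpha,i}-j)+(Y'_{\beta,j}-i)+1 .
\]
The Nekrasov factor at Chern--Simons level $\ell$ is
\begin{equation}\label{eq:Z}
Z^{[\ell]}(a|\vec Y)=\prod_{\alpha=\pm1}\ \prod_{(i,j)\in Y_\alpha}
\frac{q^{\ell(\alpha a+j-i)}}{\prod_{\beta=\pm1}\big(1-q^{E_{\alpha\beta}(i,j)}\big)\big(1-q^{-E_{\alpha\beta}(i,j)}\big)} .
\end{equation}
The denominator here equals $\prod_\beta[E_{\alpha\beta}(i,j)]^2$. We also need
\[
C(a)=\frac1{(q^{1+2a};q,q)_\infty(q^{1-2a};q,q)_\infty},\qquad
\rho=\frac{(q^{1-2\sigma};q)_\infty}{(q^{2\sigma};q)_\infty},\qquad S^2=-s^2\rho^2 .
\]

\begin{theorem}[Gavrylenko]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] For $0<|t|<1$,
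\begin{equation}\label{eq:bilin}
\begin{aligned}
(1-t)\,\tau(qt)\tau(t/q)&=\tau(t)^2+\tilde\lambda^2\,\tilde\tau(t)^2,\\
(1-t)\,\tilde\tau(qt)\tilde\tau(t/q)&=\tilde\tau(t)^2+\lambda^2\,\tau(t)^2 .
\end{aligned}
\end{equation}
The quotient of these two relations is equation \eqref{eq:P} for $\g=\lambda\tau/\tilde\tau$.
\item[(ii)] For $0<|qt|<1$ the tau function is the sum of the absolutely convergent series
\begin{equation}\label{eq:Kyiv}
\tau(t)=\sum_{Q\in\Z}\sum_{\vec Y}S^{2Q}\,\frac{C(\sigma+Q)}{C(\sigma)}\,t^{(\sigma+Q)^2-\sigma^2+|\vec Y|}\,Z^{[-2]}(\sigma+Q|\vec Y).
\end{equation}
\item[(iii)] Every solution of \eqref{eq:P} with generic monodromy data $(\sigma,s)$, as defined in Section~\ref{sec:data}, equals $\lambda\tau/\tilde\tau$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
In the notation of \cite{G} we have $s=q^{\sigma-1/4}s_\infty/s_0$, and the parametrices are
\[
Y_\infty=r_\infty\big(q^{-1/4}s_\infty z^\sigma\big)^{\sz}F(z),\qquad
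Y_0^{-1}=r_0^{-1}t^{-\sz/4}F(qt/z)^\top\big((qt/z)^\sigma/s_0\big)^{\sz}.
\]
The jump $Y_0^{-1}Y_\infty$ differs from \eqref{eq:J} by a left factor independent of $z$, which cancels in \eqref{eq:tau}. We have adjusted two displayed formulas of \cite{G}. In $Y_\infty$, the sign of the upper right entry and the position of $q^{-\sz/4}$ are those required by \eqref{eq:F}. In $E_{\alpha\beta}$, the sign of $a$ is the one given by the character $\chi_{Nek}$ of \cite{G}; the product printed there for $Z_{vec}$ has the opposite sign.
\end{remark}

\section{Finite determinants and their transformations}\label{sec:finite}

Here we bring the leading minors of $T(J)$ to the Hankel form \eqref{eq:Hankel}. This gives the recurrence \eqref{eq:Toda} and the expansion \eqref{eq:partial}. Together they prove Theorem~\ref{thm:main}(i).

\subsection{Matrix elements}

Order the Laurent basis as $\e_{2n}=z^n\binom01$, $\e_{2n+1}=z^n\binom10$, and for $k\in\Z$ put
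\[
n_k=\lfloor k/2\rfloor,\qquad \varepsilon_k=(-1)^{k+1},\qquad \kappa_k=n_k+\varepsilon_k\sigma,\qquad x_k=q^{\kappa_k}.
\]
The numbers $x_k$ are distinct. A shift of the index by one acts as the B\"acklund transformation:
\begin{equation}\label{eq:shift}
\kappa_{k\pm1}=\tilde\kappa_k\pm\tfrac12,\qquad s^{\varepsilon_{k\pm1}}=\tilde s^{\,\varepsilon_k}.
\end{equation}

Write $F\e_j=\sum_kF_{kj}\e_k$. The entries $F_{kj}$ are bounded, vanish for $k<j$, and equal $1$ for $k=j$. The operator $f(z)\mapsto u^{\sz}f(qz)$ multiplies $\e_k$ by $x_k$. By \eqref{eq:F}, it sends $F\e_j$ to $F(x_j\e_j+q^{n_j}\e_{j+1})$. Hence $q^{n_j}F_{k,j+1}=(x_k-x_j)F_{kj}$, and for $k,j\ge0$
\begin{equation}\label{eq:Newton}
F_{kj}=\frac{P_j(x_k)}{P_k(x_k)},\qquad P_j(x)=\prod_{h=0}^{j-1}q^{-n_h}(x-x_h).
\end{equation}
The $(i,k)$ entry of multiplication by $F(qt/z)^\top$ is $(qt)^{n_k-n_i}F_{ki}$. Therefore $T(J)$ has the entries
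\begin{equation}\label{eq:Gram}
J_{ij}=(qt)^{-n_i}\sum_{k\ge0}w_k(t)P_i(x_k)P_j(x_k),\qquad w_k(t)=\frac{(qt)^{n_k}\lambda^{\varepsilon_k}}{P_k(x_k)^2}.
\end{equation}

\subsection{Hankel form}

Let $D_N(t)=\det(J_{ij})_{i,j=0}^{N-1}$ and $\mu(t)=\sum_{k\ge0}w_k(t)$. Since $w_k(qt)=x_kw_k(t)$, the moments of the weights are $\sum_kw_k(t)x_k^r=\mu(q^rt)$. Row and column operations replace each $P_i$ in \eqref{eq:Gram} by its leading term, so
\begin{equation}\label{eq:Hankel}
D_N(t)=H_N(t)\prod_{i=0}^{N-1}c_i(t),\qquad H_N(t)=\det\big(\mu(q^{i+j}t)\big)_{i,j=0}^{N-1},
\end{equation}
where $c_i(t)=(qt)^{-n_i}q^{-2(n_0+\dots+n_{i-1})}$.

For $|t|<1$, the Desnanot--Jacobi identity for the determinant $H_{N+1}(t/q)$ reads
\[
H_N(qt)H_N(t/q)=H_N(t)^2+H_{N+1}(t/q)H_{N-1}(qt).
\]
We have $c_i(qt)c_i(t/q)=c_i(t)^2$ and $c_{N-1}(qt)/c_N(t/q)=t^{n_N-n_{N-1}}$. Thus
\begin{equation}\label{eq:Toda}
D_N(qt)D_N(t/q)=D_N(t)^2+t^{n_N-n_{N-1}}D_{N+1}(t/q)D_{N-1}(qt).
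\end{equation}

\subsection{Minor expansion}

For an $N$-element set $K\subset\Z_{\ge0}$ let $\Delta_K=\det(F_{kj})_{k\in K,\,0\le j<N}$. The Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
D_N=(qt)^{-(n_0+\dots+n_{N-1})}\sum_K\Delta_K^2\prod_{k\in K}(qt)^{n_k}\lambda^{\varepsilon_k}.
\end{equation}
The set $K_0=\{0,\dots,N-1\}$ contributes $1$ for even $N$ and $\lambda^{-1}$ for odd $N$. It is therefore enough to compute the terms up to a factor independent of $K$, which we indicate by $\propto$.

By \eqref{eq:Newton} and the Vandermonde formula, the term of $K$ is proportional to the product of the $w_k$ and the $(x_k-x_h)^2$, taken over elements and pairs of elements of $K$. We substitute
\[
(x_k-x_h)^2=x_kx_h[\kappa_k-\kappa_h]^2 .
\]
In the weights this gives
\[
w_k=s^{\varepsilon_k}t^{\kappa_k}q^{\sigma^2-\kappa_k^2}\prod_{0\le h<k}[\kappa_k-\kappa_h]^{-2},
\]
because $n_k+\sum_{h=0}^{k-1}(2n_h-\kappa_h-\kappa_k)=-n_k^2-2\varepsilon_kn_k\sigma$ for both parities of $k$. The brackets with both indices in $K$ now cancel, and
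\begin{equation}\label{eq:cancel}
\prod_{k\in K}w_k\prod_{\substack{h<k\\ h,k\in K}}(x_k-x_h)^2\ \propto\
\prod_{k\in K}s^{\varepsilon_k}t^{\kappa_k}q^{-\left(\kappa_k-\frac{N-1}2\right)^2}
\prod_{\substack{0\le h<k\\ k\in K,\ h\notin K}}[\kappa_k-\kappa_h]^{-2}.
\end{equation}

After a translation, this expression depends on $N$ only through its parity. To see this, call $M\subset\Z$ a \emph{Maya diagram} if it arises from $\Z_{<0}$ by removing finitely many elements and adding equally many non-negative ones. Put $\xi_k=\kappa_k+\frac12$ and $\omega_k=s^{\varepsilon_k}t^{\xi_k}q^{\ell\xi_k^2/2}$, and define
\begin{equation}\label{eq:W}
W^{[\ell]}(M)=\frac{\prod_{k\in M,\,k\ge0}\omega_k}{\prod_{k\notin M,\,k<0}\omega_k}\;V(M),\qquad
V(M)=\prod_{\substack{h<k\\ k\in M,\ h\notin M}}[\kappa_k-\kappa_h]^{-2}.
\end{equation}
The map $K\mapsto(K\cup\Z_{<0})-N$ is a bijection onto the Maya diagrams containing $\Z_{<-N}$. It sends $K_0$ to $\Z_{<0}$, which has weight $1$. By \eqref{eq:shift}, $\kappa_k-\frac{N-1}2$ equals $\xi_{k-N}$ for even $N$ and $\tilde\xi_{k-N}$ for odd $N$. So \eqref{eq:cancel} gives
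\begin{equation}\label{eq:partial}
D_N=\sum_{M\supset\Z_{<-N}}W^{[-2]}(M)\quad(N\text{ even}),\qquad
D_N=\lambda^{-1}\sum_{M\supset\Z_{<-N}}\tilde W^{[-2]}(M)\quad(N\text{ odd}).
\end{equation}

The sum over all $M$ converges absolutely. Indeed, let $\bar F$ be $F$ with conjugated Taylor coefficients. Replacing $J$ by $\bar F(|qt|/z)^\top|\lambda|^{\sz}F(z)$ replaces every term of \eqref{eq:CB} by its modulus. The new symbol satisfies the hypothesis of (T2), so its minors of even size are bounded.

Now (T2) for $J$ identifies the sum over all $M$ with $\tau$. This holds for all parameters, so the sum with tildes is $\tilde\tau$. We have obtained

\begin{lemma}\label{lem:limits}
For $0<|qt|<1$ the series $\sum_MW^{[-2]}(M)$ converges absolutely to $\tau$, and
\[
\lim_{n\to\infty}D_{2n}=\tau,\qquad \lim_{n\to\infty}D_{2n+1}=\lambda^{-1}\tilde\tau .
\]
\end{lemma}

\subsection{Bilinear relations}

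Let $N\to\infty$ in \eqref{eq:Toda}, first through even and then through odd values. Since $\lambda(qt)\lambda(t/q)=\lambda^2$ and $t\lambda^{-2}=\tilde\lambda^2$, we get
\[
\begin{aligned}
\tau(qt)\tau(t/q)&=\tau(t)^2+\tilde\lambda^2\,\tilde\tau(qt)\tilde\tau(t/q),\\
\tilde\tau(qt)\tilde\tau(t/q)&=\tilde\tau(t)^2+\lambda^2\,\tau(qt)\tau(t/q).
\end{aligned}
\]
Substituting each line into the other and using $\lambda^2\tilde\lambda^2=t$ gives \eqref{eq:bilin}. This proves Theorem~\ref{thm:main}(i).

\section{Relation to Nekrasov functions}\label{sec:Nek}

In this section we rewrite the weight \eqref{eq:W} in terms of two Young diagrams. The result is \eqref{eq:WZ}, which proves Theorem~\ref{thm:main}(ii). The count in Section~\ref{sec:mixed} takes the place of the character formula of \cite{NY}.

\subsection{Maya and Young diagrams}

Split $M$ into $M_+=\{n:2n+1\in M\}$ and $M_-=\{n:2n\in M\}$. The site $n$ of component $\alpha$ has $\kappa=n+\alpha\sigma$. We call elements \emph{particles} and non-elements \emph{holes}. In the standard bijection $M\leftrightarrow(Q,\vec Y)$, see \cite[I.(1.7)]{Mac}, the $i$-th particle of $M_\alpha$ from the top and its $j$-th hole from the bottom are at
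\[
\alpha Q+Y_{\alpha,i}-i\qquad\text{and}\qquad \alpha Q+j-1-Y'_{\alpha,j}.
\]
Exactly $Y_{\alpha,i}$ holes of $M_\alpha$ lie below its $i$-th particle. Take $a=\sigma+Q$. Then $E_{\alpha\beta}(i,j)$ is the difference of the values of $\kappa$ at the $i$-th particle of $M_\alpha$ and the $j$-th hole of $M_\beta$.

Consider first the quotient of the $\omega_k$ in \eqref{eq:W}. If $\vec Y$ is empty, $M$ arises from $\Z_{<0}$ by moving $|Q|$ particles to the other component, from $-\xi$ to $\xi$, where $\xi=\operatorname{sign}(Q)\sigma+r-\frac12$ and $r=1,\dots,|Q|$. The quotient is then $s^{2Q}t^{Q^2+2\sigma Q}$. Adding a box $(i,j)$ to $Y_\alpha$ moves one particle from $\xi=\phi-\frac12$ to $\xi=\phi+\frac12$, where $\phi=\alpha a+j-i$. This multiplies the quotient by $tq^{\ell\phi}$, which produces $t^{|\vec Y|}$ and the numerator of \eqref{eq:Z}.

Next, the pairs in $V(M)$ that lie within one component $M_\alpha$ correspond to the boxes of $Y_\alpha$. They give the factors $[E_{\alpha\alpha}(i,j)]^{-2}$ of \eqref{eq:Z}.

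\subsection{Mixed factors}\label{sec:mixed}

All remaining factors of $V(M)$ and of \eqref{eq:Z} have the form $[2\sigma+d]^{-2}$ with $d\in\Z$. We fix $d$ and compare the two multiplicities, using the walk
\[
\delta(n)=\#\{\text{holes of }M_+\text{ that are}\le n\}-\#\{\text{holes of }M_-\text{ that are}\le n-d\}.
\]
It equals $0$ for $n\ll0$ and $d-2Q$ for $n\gg0$. Its non-zero steps $\delta(n-1)\to\delta(n)$ are of two kinds.
\begin{itemize}
\item \emph{Down:} $n$ is a particle of $M_+$, say the $i$-th, and $n-d$ is a hole of $M_-$, say the $j$-th. Then $E_{+-}(i,j)=2\sigma+d$ and $\delta(n)=Y_{+,i}-j$. So $(i,j)\in Y_+$ exactly when $\delta(n)\ge0$.
\item \emph{Up:} $n$ is the $j$-th hole of $M_+$ and $n-d$ is the $i$-th particle of $M_-$. Then $E_{-+}(i,j)=-2\sigma-d$ and $\delta(n)=j-Y_{-,i}$. So $(i,j)\in Y_-$ exactly when $\delta(n)\le0$.
\end{itemize}
Let $\nu_\downarrow$ and $\nu_\uparrow$ be the numbers of these steps, so that $\nu_\uparrow-\nu_\downarrow=d-2Q$. In both cases a step gives a factor of \eqref{eq:Z} exactly when it decreases $|\delta|$. The walk starts at $0$, so the number of such steps is
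\[
\tfrac12\big(\nu_\uparrow+\nu_\downarrow-|\nu_\uparrow-\nu_\downarrow|\big)=\min(\nu_\uparrow,\nu_\downarrow).
\]

In $V(M)$ the particle must lie above the hole, and $2n+1>2(n-d)$ exactly when $d\ge0$. The multiplicity there is thus $\nu_\downarrow$ for $d\ge0$ and $\nu_\uparrow$ for $d<0$. Hence the factors of $V(M)$ not accounted for by \eqref{eq:Z} multiply to $R(2Q)$, where
\[
R(n)=\prod_{0\le d<n}[2\sigma+d]^{-2(n-d)}\prod_{n<d<0}[2\sigma+d]^{-2(d-n)} .
\]

This sequence is determined by $R(0)=R(-1)=1$ and $R(n+1)R(n-1)=[2\sigma+n]^{-2}R(n)^2$. On the other hand, $C(a+\frac12)/C(a)=(q^{1+2a};q)_\infty/(q^{-2a};q)_\infty$, which implies
\[
C(a+\tfrac12)C(a-\tfrac12)=-[2a]^{-2}C(a)^2,\qquad C(\sigma-\tfrac12)=\rho\,C(\sigma).
\]
Therefore $R(n)=(-1)^{n(n+1)/2}\rho^nC(\sigma+\frac n2)/C(\sigma)$, and $s^{2Q}R(2Q)=S^{2Q}C(\sigma+Q)/C(\sigma)$. Collecting all factors, we arrive at

\begin{lemma}
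If $M$ corresponds to $(Q,\vec Y)$, then
\begin{equation}\label{eq:WZ}
W^{[\ell]}(M)=S^{2Q}\,\frac{C(\sigma+Q)}{C(\sigma)}\,t^{(\sigma+Q)^2-\sigma^2+|\vec Y|}\,Z^{[\ell]}(\sigma+Q|\vec Y).
\end{equation}
\end{lemma}

Together with Lemma~\ref{lem:limits}, this proves Theorem~\ref{thm:main}(ii).

\section{The general solution}\label{sec:general}

This section proves Theorem~\ref{thm:main}(iii). We first read off $\lambda\tau/\tilde\tau$ from a factorization of $J$. We then construct such a factorization from a given solution. The factors \eqref{eq:Phi} and the conditions \eqref{eq:ab} are those of \cite[Section 3]{G}; we prove all their properties that we need.

\subsection{Ratio of the tau functions}

\begin{lemma}\label{lem:ratio}
Suppose that $J=\Phi_+\Phi_-^{-1}$, where $\Phi_+$ is holomorphic and invertible on and inside $\mathcal C$, $\Phi_-$ is holomorphic and invertible on and outside $\mathcal C$, and
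\[
\Phi_+(0)=\begin{pmatrix}\gamma&*\\0&\gamma^{-1}\end{pmatrix},\qquad
\Phi_-(\infty)=\begin{pmatrix}1&0\\ *&1\end{pmatrix}.
\]
Then $\tau$ and $\tilde\tau$ are non-zero, and $\gamma=\lambda\tau/\tilde\tau$.
\end{lemma}

\begin{proof}
We use the device of \cite{BH}. By (T1), the invertible operator $T(\Phi_+^{-1})T(J)T(\Phi_-)$ differs from the identity by a trace class operator. So its leading minors converge to its Fredholm determinant, which is non-zero. In the basis $\e_k$ the first factor is lower triangular with diagonal $\gamma,\gamma^{-1},\gamma,\dots$, and the last is upper triangular with unit diagonal. The leading minors are thus $D_{2n}$ and $\gamma D_{2n+1}$. Lemma~\ref{lem:limits} gives $\tau=\gamma\lambda^{-1}\tilde\tau\ne0$.
\end{proof}

\subsection{Monodromy data}\label{sec:data}

Fix $0<|t|<1$. Let $\g$ be a solution of \eqref{eq:P} on $t,qt,q^2t,\dots$ with values in $\mathbb C^*$, and put $g_0=\g(t)$, $g_1=\g(qt)$. Its linear system is $Y(qz)=Y(z)L(z)$, where
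\[
L(z)=A(z)B(z),\qquad
A(z)=\begin{pmatrix}g_1/g_0&1\\ z&g_0/g_1\end{pmatrix},\qquad
B(z)=\begin{pmatrix}1&t/(zg_0g_1)\\ g_0g_1&1\end{pmatrix}.
\]
We have $\det A=1-z$ and $\det B=1-t/z$. The diagonal of $L$ does not depend on $z$, while $L_{12}=1+t/(zg_0^2)$ and $L_{21}=z+g_0^2$.

As in \cite{G}, the monodromy data are defined under two genericity assumptions. The first is that the system has a solution $Y=z^{\sigma\sz}\Psi(z)$, with $q^{2\sigma}\notin q^\Z$ and with $\Psi$ holomorphic and invertible for $|qt|<|z|<1$. For $a,b\in\mathbb C^*$ put
\begin{equation}\label{eq:Phi}
\Phi_+(z)=F(qt/z)^\top a^{\sz}\Psi(z),\qquad \Phi_-(z)=F(z)^{-1}b^{-\sz}\Psi(z).
\end{equation}
With $L_0(z)=L_\infty(t/z)^\top$, equation \eqref{eq:F} gives
\begin{equation}\label{eq:Phieq}
L_0(z)\Phi_+(qz)=\Phi_+(z)L(z),\qquad L_\infty(z)\Phi_-(qz)=\Phi_-(z)L(z).
\end{equation}
Consider the conditions
\begin{equation}\label{eq:ab}
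\big(\adj L_0(t)\big)\,\Phi_+(t)\,L(t)=0,\qquad L_\infty(1)\,\Phi_-(q)\,\adj L(1)=0,
\end{equation}
where $\adj$ is the adjugate matrix. The outer factors have rank one. So each condition is one scalar equation, linear in $a^2$ and in $b^2$ respectively. The second assumption is that these equations have solutions $a,b\in\mathbb C^*$, as they do when their coefficients are non-zero.

We define $s$ by $st^\sigma=ab$, so that $J=\Phi_+\Phi_-^{-1}$. The sign of $s$ is not fixed by \eqref{eq:ab} and is chosen below. In the notation of \cite{G}, $a=(qt)^\sigma/s_0$ and $b=q^{-1/4}s_\infty$.

\subsection{Analytic properties of $\Phi_\pm$}

Equations \eqref{eq:Phieq} continue $\Phi_+$ inwards and $\Phi_-$ outwards. The only poles met on the way are those of $L_0^{-1}$ at $z=t$ and of $L^{-1}$ at $z=1$, and \eqref{eq:ab} cancels them. So $\Phi_+$ is holomorphic for $0<|z|<1$, and $\Phi_-$ for $|qt|<|z|<\infty$.

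To study $0$ and $\infty$, put $\hat\Phi_\pm=z^{\sz/4}\Phi_\pm z^{-\sz/4}$ and $\hat L=z^{\sz/4}L\cdot(qz)^{-\sz/4}$, and define $\hat L_0,\hat L_\infty$ in the same way as $\hat L$. Equations \eqref{eq:Phieq} remain true with hats. As $z\to0$, each of $(z/t)^{1/2}\hat L$ and $(z/t)^{1/2}\hat L_0$ has the form $\left(\begin{smallmatrix}0&c\\1/c&0\end{smallmatrix}\right)+O(z^{1/2})$. The leading term squares to $\mathbb I$, so two steps of \eqref{eq:Phieq} give
\[
\hat\Phi_+(q^2z)=\big(\mathbb I+O(z^{1/2})\big)\,\hat\Phi_+(z)\,\big(\mathbb I+O(z^{1/2})\big).
\]
The errors are summable along $z,q^2z,q^4z,\dots$, so $\hat\Phi_+$ is bounded near $0$. The same argument with $z^{-1/2}\hat L$ and $z^{-1/2}\hat L_\infty$ shows that $\hat\Phi_-$ is bounded near $\infty$. Since $\Phi_\pm$ are single-valued, both singularities are removable, $\Phi_+(0)$ is upper triangular, and $\Phi_-(\infty)$ is lower triangular.

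Take the $(2,1)$ entry of the first equation in \eqref{eq:Phieq} at $0$, and the $(1,2)$ entry of the second at $\infty$. They give
\[
\Phi_+(0)_{11}=g_0^2\,\Phi_+(0)_{22},\qquad \Phi_-(\infty)_{11}=\Phi_-(\infty)_{22}.
\]
By \eqref{eq:Phi}, the functions $(z;q)_\infty\det\Phi_+$ and $\det\Phi_-/(qt/z;q)_\infty$ agree on the annulus. By Liouville's theorem they equal one non-zero constant, so $\Phi_\pm$ are invertible.

Rescale $\Psi$ so that $\Phi_-(\infty)$ has unit diagonal. The constant is then $1$, and $\Phi_+(0)$ has diagonal $\pm(g_0,g_0^{-1})$. We choose the sign of $a$ that gives the plus sign. Lemma~\ref{lem:ratio} now shows that $\g=\lambda\tau/\tilde\tau$ at the point $t$.

\subsection{Later times}

Keep the same $\sigma$ and $s$. By \eqref{eq:F} and \eqref{eq:Phieq}, for $|qt|<|z|<|q|$ we have
\[
J(qt,z)=L_0(z/q)J(t,z)=\big(\Phi_+(z/q)A(z/q)\big)\big(\Phi_-(z)B(z/q)^{-1}\big)^{-1}.
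\]
This factorization satisfies the hypothesis of Lemma~\ref{lem:ratio} with $\gamma=g_1$. So $\g=\lambda\tau/\tilde\tau$ also at the point $qt$.

The remaining points follow by induction. The right-hand sides of \eqref{eq:bilin} are $\lambda^{-2}\tilde\tau^2(\g^2+t)$ and $\tilde\tau^2(\g^2+1)$. They are non-zero by \eqref{eq:P}, since $\g$ takes values in $\mathbb C^*$. Hence $\tau$ and $\tilde\tau$ are non-zero at the next point, and the quotient of the two relations gives $\g=\lambda\tau/\tilde\tau$ there. The proof of Theorem~\ref{thm:main} is complete.

\section{Other Chern--Simons levels}\label{sec:CS}

Let $\tau^{[\ell]}=\sum_MW^{[\ell]}(M)$. By \eqref{eq:WZ}, this is the series \eqref{eq:Kyiv} at level $\ell$. We show that the same method gives the following counterpart of \cite[Section 6]{G}. The relations \eqref{eq:CSbilin} were proposed in \cite{BS17,BGM}; for $\ell=\pm1$ they correspond to the equation $A_7^{(1)}$.

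\begin{theorem}
Let $\ell\in\{0,\pm1,\pm2\}$. For $0<|qt|<1$ the series $\tau^{[\ell]}$ converges absolutely to the Widom determinant of the jump \eqref{eq:Jm}. For $0<|t|<1$,
\begin{equation}\label{eq:CSbilin}
\tau^{[\ell]}(qt)\,\tau^{[\ell]}(t/q)=\tau^{[\ell]}(t)^2+\tilde\lambda^2\,\tilde\tau^{[\ell]}(q^{\ell/2}t)\,\tilde\tau^{[\ell]}(q^{-\ell/2}t).
\end{equation}
Moreover, $\tau^{[0]}=(qt;q,q)_\infty\,\tau^{[-2]}$.
\end{theorem}

\subsection{Modified jumps}

For $m=0,1,2$, define $z^{\sigma\sz}F^{[m]}(z)$ by applying the substitution $z^\kappa\mapsto q^{m(\kappa^2-\kappa-\sigma^2)/2}z^\kappa$ to the series $z^{\sigma\sz}F(z)$. Put
\begin{equation}\label{eq:Jm}
J^{[m,m']}=F^{[m]}(qt/z)^\top\lambda^{\sz}F^{[m']}(z),\qquad m+m'=\ell+2.
\end{equation}
By \eqref{eq:F}, the columns $y_1,y_2$ of $z^{\sigma\sz}F^{[m]}$ satisfy
\[
y_1(qz)=uy_1(z)+zy_2(q^mz),\qquad y_2(qz)=y_1(z)+u^{-1}y_2(z).
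\]
So $f=\det F^{[m]}=y_1\wedge y_2$ obeys $f(z)=y_2(qz)\wedge y_2(z)$ and $f(qz)=f(z)+z\,y_2(q^mz)\wedge y_2(qz)$. For each of the three values of $m$ this says $f(qz)=(1-z)^{1-m}f(z)$. As $f(0)=1$, we get $f=(z;q)_\infty^{m-1}$. Hence (T2) applies to \eqref{eq:Jm}, and its Toeplitz operator is invertible.

For $N=2n$ and $0\le j<N$ we have, up to a factor independent of $k$,
\[
F^{[m]}_{kj}\ \propto\ \frac{q^{m\xi_{k-N}^2/2}}{P_k(x_k)}\;x_k^{m(n-1-n_j)}P_j(x_k).
\]
The polynomials $x^{m(n-1-n_j)}P_j(x)$ have degree less than $N$. So the minor of $F^{[m]}$ with rows $K$ is proportional to $\Delta_K\prod_{k\in K}q^{m\xi_{k-N}^2/2}$. For $K=K_0$ it equals $f(0)^n=1$. The first formula of \eqref{eq:partial} therefore holds for \eqref{eq:Jm} with the weights $W^{[\ell]}$. Absolute convergence and the value of the sum follow as in Lemma~\ref{lem:limits}.

\subsection{Bilinear relations}

Fix an even $N$ and use the weights $w_k=\omega_{k-N}\,x_k^{1-N}\prod_{0\le h<k}[\kappa_k-\kappa_h]^{-2}$. Up to a constant, these are the earlier weights multiplied by $q^{(\ell+2)\xi_{k-N}^2/2}$, so the moments below converge for $r\ge-1$. The cancellation in \eqref{eq:cancel} gives
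\[
H_p^{(r)}:=\det\Big(\sum_{k\ge0}w_kx_k^{i+j+r}\Big)_{i,j=0}^{p-1}=\sum_{|K|=p}V(K\cup\Z_{<0})\prod_{k\in K}\omega_{k-N}\,x_k^{p-N+r}.
\]
The Desnanot--Jacobi identity reads $H_N^{(1)}H_N^{(-1)}=\big(H_N^{(0)}\big)^2+H_{N+1}^{(-1)}H_{N-1}^{(1)}$. Normalize each determinant by its term with $K=\{0,\dots,p-1\}$. The only change in the identity is a coefficient $\omega_0/\omega_{-1}=\tilde\lambda^2$ in front of the last product.

As $N\to\infty$, the normalized $H_N^{(r)}$ tends to $\tau^{[\ell]}(q^rt)$. Since $\xi_k=\tilde\xi_{k\mp1}\pm\frac12$, the normalized $H_{N\pm1}^{(\mp1)}$ tends to $\tilde\tau^{[\ell]}(q^{\pm\ell/2}t)$. This proves \eqref{eq:CSbilin}.

\subsection{Levels $0$ and $-2$}

The function $G(t)=(qt;q,q)_\infty$ satisfies $G(qt)G(t/q)=(1-t)G(t)^2$. By \eqref{eq:bilin}, the pair $(G\tau,G\tilde\tau)$ solves \eqref{eq:CSbilin} with $\ell=0$ and its B\"acklund image. So does the pair $(\tau^{[0]},\tilde\tau^{[0]})$.

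By \eqref{eq:WZ} and $t=\lambda^2\tilde\lambda^2$, all four functions are power series in $\lambda^2,\tilde\lambda^2$ with constant term $1$. The two relations express $[2\sigma i+2\tilde\sigma j]^2$ times the coefficient of $\lambda^{2i}\tilde\lambda^{2j}$ through coefficients of lower total degree. For $\sigma$ outside a countable set, these brackets are non-zero for all $(i,j)\ne(0,0)$, so the two pairs coincide. The coefficients are continuous in $\sigma$, which gives $\tau^{[0]}=G\tau$ in all cases.

\section{Discussion}\label{sec:disc}

\subsection{Higher rank}
The Hankel form used only the first order recurrence behind \eqref{eq:Newton} and the property $w_k(qt)=x_kw_k(t)$. Both make sense for $r$ interleaved lattices instead of two. We expect that this leads to the $SU(r)$ Toda relations of \cite{BGM}, but we have not carried out the comparison of normalizations.

\subsection{Connection problem}
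The determinant $H_N(t)$ involves $\mu$ at the points $t,qt,\dots,q^{2N-2}t$, and this range is not symmetric under $t\mapsto1/t$. So the connection formula of \cite[Section 7]{G} does not follow directly from one for $\mu$. It would be interesting to find a finite determinant on which this symmetry is visible.

\end{document}
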